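\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Rn}{{\mathbb R}^n}

\begin{document}

\title[Capacity of linear images]{Capacity of linear images of symmetric conductors, by comparison with dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31B15. Secondary 31A15}
\keywords{Logarithmic capacity, Riesz energy, singular values, Jensen's inequality.}

\begin{abstract}
When a conductor has an irreducible symmetry group, the energy of a linear image is shown to be at most the average energy of its dilates by the singular values. The proof is one application of Jensen's inequality. Laugesen's theorems on minimal logarithmic and Riesz capacity follow at once, with their equality cases. A separate construction shows the estimate is best possible for Riesz exponents $0<p<1$.
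\end{abstract}

\maketitle

\section{\bf Introduction and results}

A symmetric conductor ought to gain capacity when it is distorted. In the plane, P\'olya and Szeg\H{o} \cite{PS51} confirmed this expectation for the logarithmic capacity of triangles of fixed area, and Solynin and Zalgaller \cite{SZ04} did so for polygons with any given number of sides. Laugesen \cite{L22} established it for linear distortions of symmetric compact sets in every dimension. This paper gives a short proof of his two main theorems.

\subsection*{\bf Results for logarithmic and Riesz capacity}

Fix $n \geq 2$ and $0 \leq p < n$, and let
\[
\Phi(r) =
\begin{cases}
\log 1/r & \text{if $p=0$,} \\
r^{-p} & \text{if $0<p<n$,}
\end{cases}
\]
with $\Phi(0)=\infty$. A nonempty compact set $K \subset \Rn$ has energy
\[
V(K) = \min_\mu \iint \Phi(|x-y|) \, d\mu(x) d\mu(y) ,
\]
where $\mu$ runs through the Borel probability measures on $K$. Its capacity is $C_{\log}(K)=e^{-V(K)}$ when $p=0$ and $C_p(K)=V(K)^{-1/p}$ when $p>0$. Thus positive capacity means finite energy.

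We say $K$ has an \emph{irreducible group of isometries} if the orthogonal matrices $U$ with $UK=K$ have no common invariant subspace besides $\{0\}$ and $\Rn$. Planar sets with rotational symmetry of order at least $3$ qualify, as do the regular polytopes centered at the origin. Throughout, $M$ is a real invertible $n \times n$ matrix with transpose $M^\dagger$ and singular values $\sigma_1,\dots,\sigma_n>0$.

\begin{theorem}[Logarithmic capacity; Laugesen {\cite[Theorem 1.1]{L22}}] \label{th:log}
Suppose the compact set $K \subset \Rn$ has an irreducible group of isometries and $C_{\log}(K)>0$. If $|\det M|=1$ then
\[
C_{\log}(MK) \geq C_{\log}(K) ,
\]
and equality holds precisely when $M$ is orthogonal. In particular, when $K$ has positive volume, no linear image of that same volume has smaller logarithmic capacity.
\end{theorem}

\begin{theorem}[Riesz capacity; Laugesen {\cite[Theorem 1.3]{L22}}] \label{th:riesz}
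Suppose the compact set $K \subset \Rn$ has an irreducible group of isometries and $C_p(K)>0$, where $0<p<n$. If $\frac{1}{n}\sum_k \sigma_k^{-p}=1$ then
\[
C_p(MK) \geq C_p(K) ,
\]
and equality holds precisely when $M$ is orthogonal.
\end{theorem}

The last normalization is written $\lVert M^{-1} \rVert_{p,n}=1$ in \cite{L22}. We prove the two theorems together, in the following equivalent form that needs no normalization.

\begin{theorem}[Linear images versus dilations] \label{th:dilate}
If the compact set $K \subset \Rn$ has finite energy and an irreducible group of isometries, then
\begin{equation} \label{eq:main}
V(MK) \leq \frac{1}{n} \sum_{k=1}^n V(\sigma_k K) ,
\end{equation}
and equality holds precisely when $\sigma_1=\dots=\sigma_n$.
\end{theorem}

The proof is in Section~\ref{sec:dilate}. The idea is that $|Mz|^2$ is a weighted average of the numbers $|\sigma_k z|^2$, while the kernel is a convex function of squared distance. Symmetry turns each weight into $1/n$ upon integration.

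\subsection*{\bf Earlier methods}

The proof in \cite[Sections 4--6]{L22} joins the identity to the diagonalized matrix by a path, which is obtained by solving a differential equation depending on $p$. It justifies differentiating the singular energy integral twice along the path, shows by Haar averaging that the first variation vanishes, and estimates the second variation. Strictness requires two further arguments about measures carried by hyperplanes.

We retain from that proof the use of the transplanted equilibrium measure as a trial measure, and Schur's lemma. The path, the derivatives and their dominated convergence estimates, the Haar integral and the hyperplane arguments are all eliminated. The pointwise inequality \eqref{eq:jensen} below can be recognized in hindsight as the tangent line inequality along Laugesen's path, but it has a direct one-line proof, and that proof reduces the equality case to a remark about eigenvectors.

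The technique has other ancestors. Transplantation was applied to capacity by P\'olya and Schiffer \cite{PS53}, and combined with Schur's lemma for eigenvalue sums by Laugesen and Siudeja \cite{LS11}. The closest relative of \eqref{eq:main} is due to Siudeja \cite[Theorem 2.1]{S14}: for convex $f$, he bounds eigenvalue sums of the Fourier multiplier $f(|\xi|^2)$ on a linear image by those of $\frac{1}{n} \sum_k f(\sigma_k^{-2}|\xi|^2)$ on the symmetric domain. The principle that a scalar second moment matrix signals an extremal position among linear images appears in Petty's work on surface area \cite{P61}.

\section{\bf Riesz capacity under volume constraint}
\label{sec:volume}

Laugesen conjectured that Theorem~\ref{th:riesz} could be strengthened by using the normalization $|\det M|=1$ instead \cite[Conjecture 2.1]{L22}. For small exponents, though, Jensen's inequality leaves no room for improvement.

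\begin{proposition}[Sharpness] \label{pr:sharp}
If $0<p<1$ then for each invertible $M$,
\[
\sup_K \frac{V(MK)}{V(K)} = \frac{1}{n} \sum_{k=1}^n \sigma_k^{-p} ,
\]
where $K$ ranges over compact sets in $\Rn$ with finite energy and an irreducible group of isometries.
\end{proposition}

If $|\det M|=1$ and $M$ is not orthogonal then the right side exceeds $1$, by the arithmetic--geometric mean inequality, and so $C_p(MK)<C_p(K)$ for some such $K$. Hence the conjecture fails when $0<p<1$. The proposition is proved in Section~\ref{sec:sharp} and plays no part in the proofs of the theorems. Its examples are finite unions of segments, which have zero capacity when $p \geq 1$.

\begin{problem}
What is the value of the supremum when $1 \leq p<n$?
\end{problem}

\section{\bf Potential theoretic background}
\label{sec:background}

We need one textbook fact, on which \cite{L22} also relies: \emph{for $0 \leq p<n$, a compact set $K \subset \Rn$ of finite energy carries exactly one energy minimizing probability measure} \cite[Lemma 4.1.3, Theorems 4.4.5 and 4.4.8]{BHS19}.

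Call this equilibrium measure $\mu$. Being unique, it is invariant under each orthogonal $U$ with $UK=K$, and so is its support. The function $\Phi(|x-y|)$ is bounded below on $K \times K$ and has finite integral. Hence it is $(\mu \times \mu)$-integrable, and $x \neq y$ almost everywhere.

Dilating by $\sigma>0$ changes the kernel only by an additive constant or a positive factor. Therefore
\begin{equation} \label{eq:scale}
V(\sigma K) = \iint \Phi(\sigma |x-y|) \, d\mu d\mu =
\begin{cases}
V(K)-\log \sigma & \text{if $p=0$,} \\
\sigma^{-p} \, V(K) & \text{if $0<p<n$.}
\end{cases}
\end{equation}

\section{\bf Proof of Theorem~\ref{th:dilate}}
\label{sec:dilate}

\subsection*{The inequality}
Take an orthonormal basis with $M^\dagger M v_k = \sigma_k^2 v_k$. For $z \neq 0$, the weights $w_k(z)=(z \cdot v_k)^2/|z|^2$ sum to $1$, and $|Mz|^2=\sum_k w_k(z) \, \sigma_k^2 |z|^2$. The function $s \mapsto \Phi(\sqrt{s})$ equals $-\frac12 \log s$ or $s^{-p/2}$, and so is strictly convex. By Jensen's inequality,
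\begin{equation} \label{eq:jensen}
\Phi(|Mz|) \leq \sum_{k=1}^n w_k(z) \, \Phi(\sigma_k |z|) .
\end{equation}
Equality holds exactly when all the $\sigma_k$ having positive weight agree, that is, when $z$ is an eigenvector of $M^\dagger M$.

Now let $\mu$ be the equilibrium measure of $K$ and write $z=x-y$. The symmetric matrix
\[
Q_k = \iint \frac{z z^\dagger}{|z|^2} \, \Phi(\sigma_k |z|) \, d\mu(x) d\mu(y)
\]
satisfies $UQ_kU^\dagger=Q_k$ for every isometry $U$ of $K$, because $\mu$ is invariant. Its eigenspaces are thus invariant subspaces, and so irreducibility makes $Q_k$ a multiple of the identity. Its trace is $V(\sigma_k K)$ by \eqref{eq:scale}. Using the image of $\mu$ under $M$ as a trial measure on $MK$, and then \eqref{eq:jensen}, we obtain
\[
V(MK) \leq \iint \Phi(|Mz|) \, d\mu d\mu \leq \sum_{k=1}^n v_k^\dagger Q_k v_k = \frac{1}{n} \sum_{k=1}^n V(\sigma_k K) .
\]

\subsection*{The equality case}
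If the $\sigma_k$ all agree then $MK$ is congruent to $\sigma_1 K$, and equality holds.

Conversely, suppose equality holds in \eqref{eq:main}, and let $S$ be the support of $\mu$. Then \eqref{eq:jensen} is an equality $(\mu \times \mu)$-almost everywhere, and hence by continuity at every pair of distinct points $x,y \in S$. So each such difference $x-y$ is an eigenvector of $M^\dagger M$. Fix $a \in S$. The eigenvectors $x-a$ and $y-a$, for $x,y \in S \setminus \{a\}$, must have the same eigenvalue, since otherwise their difference $x-y$ would not be an eigenvector. Thus the span of $S-S$ lies in a single eigenspace. This span is invariant under the isometries of $K$, and is nonzero since $\mu$ is not a point mass. By irreducibility it equals $\Rn$, and so $\sigma_1=\dots=\sigma_n$. \qed

\section{\bf Proof of Theorem~\ref{th:log} and Theorem~\ref{th:riesz}}

By \eqref{eq:scale}, the right side of \eqref{eq:main} equals
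\[
V(K)-\frac{1}{n} \log |\det M| \quad \text{if $p=0$,} \qquad \qquad V(K) \, \frac{1}{n} \sum_{k=1}^n \sigma_k^{-p} \quad \text{if $p>0$.}
\]
Under either normalization we get $V(MK) \leq V(K)$, which is the desired inequality for capacity. Equality holds exactly when the singular values agree. The normalization then forces them to equal $1$, meaning $M$ is orthogonal.

For the last assertion of Theorem~\ref{th:log}, normalized Lebesgue measure on a compact set of positive volume has finite energy, and a linear image has the same volume only if $|\det M|=1$. \qed

\section{\bf Proof of Proposition~\ref{pr:sharp}}
\label{sec:sharp}

The upper bound follows from \eqref{eq:main} and \eqref{eq:scale}. For the lower bound, the equality case of \eqref{eq:jensen} suggests building a set whose energy comes from differences nearly parallel to eigenvectors. We use a different eigenvector at each of $n$ scales. Choose orthonormal coordinates in which $|Me_k|=\sigma_k$. Let $c$ be the energy of a unit segment, which is finite because $p<1$.

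\subsection*{Step 1: stacking segments}
Fix $\delta>0$ and a finite family $\mathcal{A}$ of invertible matrices. We claim that for each $m=1,\dots,n$, some compact set $L \subset \operatorname{span}(e_1,\dots,e_m)$ satisfies
\begin{equation} \label{eq:stack}
V(L) \leq mc , \qquad V(AL) > c \sum_{k=1}^m |Ae_k|^{-p} - \delta \quad \text{for all $A \in \mathcal{A}$.}
\end{equation}
For $m=1$ take $L=[0,1]e_1$. Suppose $L$ works for $m-1$, and let $J=[0,1]e_m$. Choose $a_1,\dots,a_N \in J$ with $\sum_{i \neq j} |a_i-a_j|^{-p} \leq N^2 c$. Such points exist because the sum has mean $N(N-1)c$ when they are drawn independently from the equilibrium measure of $J$. Put
\[
L_N = \bigcup_{i=1}^N \big( a_i + N^{-1/p} L \big) .
\]
Each piece has energy $NV(L)$. Pieces $i$ and $j$ are at least $|a_i-a_j|>0$ apart, since $L$ is perpendicular to $e_m$. Averaging the equilibrium measures of the pieces gives $V(L_N) \leq V(L)+c \leq mc$.

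To bound $V(AL_N)$ from below, write $V^T$ for the minimal energy with respect to the truncated kernel $\Phi_T=\min(\Phi,T)$, where $T>0$. Consider a probability measure on $AL_N$ giving mass $t_i$ to the $i$-th piece. Use $\Phi \geq \Phi_T$ between different pieces, and $\Phi \geq \Phi_T+\Phi-T$ within each piece. The energy of the measure is then at least
\[
V^T(AL_N) + \big( NV(AL)-T \big) \sum_{i=1}^N t_i^2 \geq V^T(AL_N) + V(AL) - \frac{T}{N} ,
\]
provided $NV(AL) \geq T$. Collapsing the $i$-th piece to $Aa_i \in AJ$ moves points by $O(N^{-1/p})$, and $\Phi_T$ is uniformly continuous. Hence
\[
\liminf_{N \to \infty} V(AL_N) \geq V^T(AJ) + V(AL) .
\]
As $T \to \infty$, the number $V^T(AJ)$ increases to a limit $\ell \leq V(AJ)$. A weak-$*$ cluster point of the corresponding minimizers has $\Phi_T$-energy at most $\ell$ for every $T$, and so has $\Phi$-energy at most $\ell$ by monotone convergence. Thus $\ell=V(AJ)=c|Ae_m|^{-p}$. It follows that $L_N$ satisfies \eqref{eq:stack} for large $N$, completing the induction.

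\subsection*{Step 2: imposing symmetry}
Let $G$ be the group of signed permutation matrices, which is irreducible. Apply Step 1 with $m=n$ and $\mathcal{A}=\{MU : U \in G\}$, taking $\delta$ so small that $b=c\sum_k \sigma_k^{-p}-\delta$ is positive. We get a set $L$ with $V(L) \leq nc$ and $V(MUL)>b$ for all $U \in G$. With $v=(1,2,\dots,n)$, define the $G$-invariant set
\[
K_R = \bigcup_{U \in G} U(L+Rv) .
\]
The vectors $Uv$ are distinct, and so the distances between the pieces tend to infinity with $R$. Averaging their equilibrium measures gives $V(K_R) \leq nc/|G|+o(1)$. For large $R$, a probability measure on $MK_R$ that gives masses $t_U$ to the pieces has energy at least $b \sum_U t_U^2 \geq b/|G|$, as one sees by discarding the interactions between pieces. Therefore
\[
\liminf_{R \to \infty} \frac{V(MK_R)}{V(K_R)} \geq \frac{b}{nc} = \frac{1}{n} \sum_{k=1}^n \sigma_k^{-p} - \frac{\delta}{nc} .
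\]
Since $\delta$ can be arbitrarily small, the proof is complete. \qed

\begin{thebibliography}{9}

\bibitem{BHS19}
S. V. Borodachov, D. P. Hardin and E. B. Saff,
\emph{Discrete Energy on Rectifiable Sets},
Springer, New York, 2019.

\bibitem{L22}
R. S. Laugesen,
\emph{Minimizing capacity among linear images of rotationally invariant conductors},
Anal. Math. Phys. 12 (2022), Paper No.~21. Numbering follows arXiv:2106.10255.

\bibitem{LS11}
R. S. Laugesen and B. A. Siudeja,
\emph{Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions},
J. Math. Phys. 52 (2011), 093703.

\bibitem{P61}
C. M. Petty,
\emph{Surface area of a convex body under affine transformations},
Proc. Amer. Math. Soc. 12 (1961), 824--828.

\bibitem{PS53}
G. P\'olya and M. Schiffer,
\emph{Convexity of functionals by transplantation},
J. Analyse Math. 3 (1953/54), 245--346.

\bibitem{PS51}
G. P\'olya and G. Szeg\H{o},
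\emph{Isoperimetric Inequalities in Mathematical Physics},
Princeton University Press, Princeton, 1951.

\bibitem{S14}
B. A. Siudeja,
\emph{Generalized tight $p$-frames and spectral bounds for Laplace-like operators},
arXiv:1409.7409 (2014).

\bibitem{SZ04}
A. Yu. Solynin and V. A. Zalgaller,
\emph{An isoperimetric inequality for logarithmic capacity of polygons},
Ann. of Math. (2) 159 (2004), 277--303.

\end{thebibliography}

\end{document}
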